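\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\imag}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Runs of partition numbers of equal parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

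\begin{document}

\begin{abstract}
We prove that, for every $\varepsilon>0$ and at almost all scales $X$, the partition function takes both even and odd values between $X$ and $(1+\varepsilon)X$, also within any given arithmetic progression. This is deduced from a gap theorem of Roth--Ridout type for modular functions modulo a prime.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The partition numbers $p(n)$ are the coefficients of Euler's product
\[
\prod_{n\geq 1}(1-q^{n})^{-1}=1+q+2q^{2}+3q^{3}+5q^{4}+7q^{5}+11q^{6}+15q^{7}+22q^{8}+30q^{9}+\dots
\]
Since the computations of Parkin and Shanks (see \cite{PS}) their parities are expected to behave like tosses of a fair coin. In particular, runs of consecutive partition numbers of equal parity should be very short.

Kolberg \cite{Kol} showed that both parities occur infinitely often. By work of Ono \cite{Ono} and Radu \cite{Radu} this remains true in every arithmetic progression, as Subbarao had conjectured. The lower bounds for the number of even and of odd values up to $X$ stayed near $\sqrt{X}$ for a long time (see \cite{NRS,BN,BGS,OS}), until Wang \cite{Wang} recently obtained $\gg X^{3/4}/(\log X\log\log X)$ for both. Such bounds say little about where these values lie. For instance, Wang's bound yields both parities in $[X^{3/4-\delta},X]$, but it would permit every interval $[X,2X]$ to contain a run of length $X/10$.

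Here we ask whether both parities occur in intervals whose endpoints have ratio arbitrarily close to $1$. We know of no earlier result of this kind. Call a set $J\subset\N_{0}$ \emph{negligible} if its upper Banach density is zero, that is, if
\[
\lim_{m\to\infty}\ \max_{i\geq 0}\ \frac{|J\cap[i,i+m)|}{m}=0.
\]
We say that a statement about real numbers $X\geq 1$ holds \emph{at almost all scales} if the set of $j$ for which it fails for some $X\in[2^{j},2^{j+1})$ is negligible. The exceptional $X$ then have logarithmic density zero. Our main result reads as follows.

\begin{theorem}\label{thm main}
Let $\varepsilon>0$, $t\in\N$ and $r\in\Z$. At almost all scales, the numbers $p(n)$ with
\[
X\leq n\leq(1+\varepsilon)X,\qquad n\equiv r\pmod t,
\]
include both an even and an odd one.
\end{theorem}

\begin{corollary}\label{cor runs}
The longest run of consecutive $n\in[2^{j},2^{j+1})$ on which $p(n)$ has constant parity has length $o(2^{j})$, as $j\to\infty$ through a set of density one.
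\end{corollary}

Modulo $2$, the generating series of $p(n)$ is essentially a modular function, and Theorem~\ref{thm main} is a case of a general statement. It says that the coefficients of a modular function modulo a prime satisfy no linear recurrence of order $o(X)$ between $X$ and $(1+\varepsilon)X$.

\begin{theorem}\label{thm general}
Let $\ell$ be a prime, and let $F=\sum c(n)q^{n}\in\F_{\ell}((q))$ be the reduction of a weakly holomorphic modular function for $\Gamma_{1}(N)$ with integer coefficients. Suppose that for no $d\in\N$ coprime to $N\ell$ the sequence $(c(dn))_{n\geq 1}$ is eventually periodic. Let $\varepsilon>0$ and $h(X)=o(X)$. Then the following holds at almost all scales: for every non-zero $B\in\F_{\ell}[q]$ of degree at most $h(X)$, the series $BF$ has a non-zero coefficient with index in $[X,(1+\varepsilon)X]$.
\end{theorem}

A gap in $F$ gives an unusually good approximation $F=P+E$ by a rational function $P$. We bound the dimension of the space spanned by products of such approximations (Proposition~\ref{prop dimension}), and we apply this bound twice. The first application, to the series $F(q^{a})$, shows that $P$ satisfies Mahler equations in coprime sets of bases. A rigidity theorem for these equations (Theorem~\ref{thm rigid}) then confines the exponents of $E$ to a few clusters. The second application is to the Hecke translates of $F$. These inherit a gap as soon as $F$ has gaps at two suitable scales. Thanks to the clustering, the products of their error terms have distinct orders of vanishing, and there are too many of them for the dimension bound.

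\begin{remark}
We expect Theorem~\ref{thm main} to hold for all large $X$, but we do not prove this. The use of two scales leaves room for a very sparse sequence of long runs. The proof is also ineffective.
\end{remark}

\begin{remark}
The theorem of Roth and Ridout \cite{Roth,Rid} rules out gaps of constant ratio in the digits of an algebraic irrational number. Its analogue in characteristic $\ell$ is false, as Mahler's algebraic series $\sum_{i}q^{\ell^{i}}$ shows (see \cite{Mah}). Proposition~\ref{prop dimension} plays the role of the auxiliary polynomial in Roth's method, and the clustering of exponents replaces Roth's lemma.
\end{remark}

\begin{remark}
The integral weight Hecke operators on $\sum p(n)q^{24n-1}$ modulo $2$ are also the basis of \cite{Wang}. The proof of Theorem~\ref{thm rigid} adapts Kaplansky's treatment of pseudo-convergent sequences \cite{Kap}, and the comparison of two independent bases is in the spirit of Cobham's theorem and of \cite{AB}.
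\end{remark}

In Section~\ref{sec prelim} we collect what we need about modular functions, ultrapowers and grid-based series. Section~\ref{sec structure} describes the structure of a single gap. The results stated above are proved in Section~\ref{sec proofs}.

\section{Preliminaries}\label{sec prelim}

We put $k=\F_{\ell}$ and keep the notation of Theorem~\ref{thm general}. Replacing $N$ by $N\ell$, we may assume that $\ell\mid N$. For $a\in\N$ we use the operators
\[
U_{a}\sum c(n)q^{n}=\sum c(an)q^{n},\qquad V_{a}\sum c(n)q^{n}=\sum c(n)q^{an}.
\]
A rational function over $k$ has eventually periodic coefficients. Hence
\begin{equation}\label{eq irrational}
U_{d}F\notin k(q)\qquad\text{for all } d\equiv 1\pmod N.
\end{equation}

\subsection{Modular functions modulo $\ell$}

For $d\in\N$ and $\nu\geq 0$ consider the holomorphic functions $G$ on the upper half-plane which are invariant under $\Gamma_{1}(N)\cap\Gamma_{0}(Nd)$ and satisfy
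\[
G(\gamma\tau)=O(e^{2\pi\nu\imag\tau})\quad\text{as }\imag\tau\to\infty,\qquad\text{for all }\gamma\in\SL_{2}(\Z).
\]
We let $\cM(d,\nu)\subset k((q))$ be the space of reductions of those $G$ which have integer Fourier coefficients. It is contained in $\cM(d',\nu')$ if $d\mid d'$ and $\nu\leq\nu'$, and we have $\cM(d,\nu)\cM(d,\nu')\subset\cM(d,\nu+\nu')$. We fix $\nu_{0}\geq 1$ with $F\in\cM(1,\nu_{0})$.

\begin{lemma}\label{lem modular}
The following hold.
\begin{enumerate}
\item We have $\dim_{k}\cM(d,\nu)\leq(Nd)^{2}\nu+1$.
\item The operators $U_{a}$ and $V_{a}$ map $\cM(d,\nu)$ to $\cM(ad,a\nu)$.
\item If $e\equiv 1\pmod N$ is a prime not dividing $d$, then $U_{e}+V_{e}$ maps $\cM(d,\nu)$ to $\cM(d,e\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The widths of the cusps add up to at most the index of the group, which is at most $(Nd)^{2}$. So the poles of all $G$ are bounded by one effective divisor of degree at most $(Nd)^{2}\nu$, and the bound in (1) holds over $\mathbb{C}$. A linear relation among integral series can be chosen with coprime integer coefficients, and then it survives reduction. This gives (1).

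The levels in (2) are standard, and $eU_{e}+V_{e}$ is $e$ times the Hecke operator of weight $0$ (see \cite{DS}, Chapter~5). Note that $e\equiv 1\pmod\ell$. Finally, an integral matrix of determinant $a$ is $\SL_{2}(\Z)$-equivalent to an upper triangular one, which multiplies $\imag\tau$ by at most $a$. This gives the growth conditions.
\end{proof}

The point of (3) is that the level does not depend on $e$.

\subsection{Ultrapowers and gaps}

We have to pass to many subsequences of a sequence of gaps, and it is convenient to do so once and for all. Fix a non-principal ultrafilter on $\N$. A property holds for \emph{most} $n$ if it holds on a member of the ultrafilter. We write $\Z^{*}\subset\Q^{*}\subset\R^{*}$ and $K$ for the rings of sequences in $\Z,\Q,\R$ and $k((q))$, respectively, where sequences which agree for most $n$ are identified. The first three are totally ordered, and $\st:\R^{*}\to[-\infty,\infty]$ denotes the limit along the ultrafilter.

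The field $K$ contains $k((q))$ as the constant sequences. It carries the operators $U_{a},V_{a}$ and the valuation $\ord:K\to\Z^{*}\cup\{\infty\}$. Since $k$ is finite, every non-zero element has a leading term $cq^{\gamma}$ with $c\in k^{\times}$ and $\gamma\in\Z^{*}$.

Let $X=(X_{n})\in\R^{*}$ with $\st X=\infty$. This scale will be chosen in Section~\ref{sec proofs}. For $x\in K$ we put
\[
v(x)=\st(\ord(x)/X).
\]
Non-zero elements of $k((q))$ have $v=0$. For $s\geq 0$ we let $\cR(s)\subset K$ be the $k$-vector space of all quotients $A/B$ of sequences of polynomials with
\[
\st(\deg(A)/X)\leq s,\qquad\st(\deg(B)/X)=0.
\]
Then
\begin{equation}\label{eq size}
0\leq v(x)\leq s\qquad\text{for all non-zero }x\in\cR(s),
\end{equation}
and we have
\[
\cR(s)\cR(s')\subset\cR(s+s'),\qquad V_{a}\cR(s)\subset\cR(as),\qquad U_{a}\cR(s)\subset\cR(s/a).
\]
For the last inclusion, note that a non-zero polynomial $B$ divides $V_{a}\widetilde{B}$ for some non-zero $\widetilde{B}$ of degree at most $\deg B$, and that $U_{a}(A/B)=U_{a}(A\cdot V_{a}\widetilde{B}/B)/\widetilde{B}$.

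For real numbers $0<s<s'$, a \emph{gap of type $(s,s')$} of a series $R\in k((q))$ is a decomposition
\[
R=P+E,\qquad P\in\cR(s),\qquad v(E)\geq s'.
\]

\subsection{Grid-based series}

A \emph{grid} is a subset of $\Z^{*}$ which is contained in a set
\[
\mathcal{B}+\N_{0}m_{1}+\dots+\N_{0}m_{\rho},
\]
where $\mathcal{B}\subset\Z^{*}$ is finite, $\rho\in\N$, and $m_{1},\dots,m_{\rho}\in\Z^{*}$ are positive (compare \cite{vdH}, Chapter~2). By Dickson's lemma, every subset of $\N_{0}^{\rho}$ has only finitely many minimal elements. It follows that a grid is well-ordered, that each of its elements has only finitely many representations as above, and that $\mathcal{B}$ can be chosen inside the grid. Hence the formal series $\sum c_{\gamma}q^{\gamma}$ with coefficients in $k$ whose support is a grid form a ring $\cG$. It contains $k((q))$ and is stable under the $V_{a}$.

Every $x\in\cG$ can be written as $q^{m_{0}}f(q^{m_{1}},\dots,q^{m_{\rho}})$ with $m_{0}\in\Z^{*}$, positive $m_{1},\dots,m_{\rho}\in\Z^{*}$, and $f\in k[[w_{1},\dots,w_{\rho}]]$. Substituting the $n$-th terms of the sequences $m_{i}$ gives a Laurent series for most $n$, and thus an element of $K$.

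\begin{lemma}\label{lem grid}
This defines an embedding of rings $\cG\to K$ which commutes with the $V_{a}$. For $x\in\cG$ and $d\in\N$, the least element of $\supp x$ divisible by $d$ equals $d\cdot\ord(U_{d}x)$. If there is no such element, then $U_{d}x=0$.
\end{lemma}

\begin{proof}
Consider any expression $q^{m_{0}}f(q^{m_{1}},\dots,q^{m_{\rho}})$. The $\Z$-linear relations among the $m_{i}$ form a finitely generated group, so for most $n$ they all hold simultaneously. Thus we can collect the monomials of $f$ which give the same exponent, without changing the formal series or the element of $K$. If $f$ is non-zero after this, it has finitely many monomials which are minimal under divisibility. One of them gives a strictly smaller exponent than the others, both in $\Z^{*}$ and for most $n$. So the formal series and the element of $K$ have the same order.

Applied to the difference of two expressions for the same $x$, this shows that the map is well defined. It is then an injective ring homomorphism commuting with the $V_{a}$. Finally, the residues of the $m_{i}$ modulo $d$ are constant for most $n$. So on both sides, deleting the exponents not divisible by $d$ amounts to deleting the same monomials of $f$.
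\end{proof}

From now on we regard $\cG$ as a subring of $K$.

\subsection{Multilinear Mahler equations}

Let $\Sigma\subset\N$ be finite and non-empty. A polynomial $\Phi$ over $k$ in variables indexed by $\Sigma$ is \emph{multilinear} if it has degree at most one in each variable. For $x\in K$ we write
\[
\Phi[x]=\Phi\big((V_{a}x)_{a\in\Sigma}\big).
\]
For $S\subset\Sigma$ we let $\Phi_{S}$ be the derivative of $\Phi$ with respect to all variables in $S$, and we put $w(S)=\sum_{a\in S}a$. Taylor's formula reads
\begin{equation}\label{eq taylor}
\Phi[x+y]=\sum_{S\subset\Sigma}\Phi_{S}[x]\prod_{a\in S}V_{a}y,
\end{equation}
and for $y\neq 0$ the product has order $w(S)\ord y$.

Our sets $\Sigma$ come from the pigeonhole principle. If $L$ is a product of $m$ of the first $2m$ primes, then $\log L\ll m\log m$. So for fixed $\lambda>1$ and all large $m$ there is a set $\Sigma$ of divisors of $L$ with
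\begin{equation}\label{eq sigma}
\max\Sigma\leq\lambda\min\Sigma,\qquad m2^{m/2}\leq|\Sigma|\leq 2^{m}.
\end{equation}

\section{The structure of a gap}\label{sec structure}

We begin with the dimension bound. For a family $(x_{i})$ and a set $S$ of indices we write $x_{S}=\prod_{i\in S}x_{i}$.

\begin{proposition}\label{prop dimension}
Let $\lambda>1$, and let $R_{1},\dots,R_{M}\in k((q))$ have gaps $R_{i}=P_{i}+E_{i}$ of a common type $(s,\lambda s)$. Suppose that the $2^{M}$ products $R_{S}$ span a $k$-vector space $\cW$ of dimension at most $\Delta$. Then the $k$-span of the $P_{S}$ and the $k$-span of the $E_{S}$ both have dimension at most
\[
\Delta^{2+\log M/\log\lambda}.
\]
\end{proposition}

\begin{proof}
For real $D\geq 0$ let $\cV_{D}\subset\cR(Ds)$ be the span of the $P_{S}$ with $|S|\leq D$. We have
\[
P_{S}=\sum_{T\subset S}(-1)^{|T|}R_{S\setminus T}E_{T}.
\]
The terms with $|T|>D/\lambda$ have $v>Ds$. Each of the other terms satisfies
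\[
R_{S\setminus T}E_{T}=\sum_{T'\subset T}(-1)^{|T'|}R_{S\setminus T'}P_{T'}\in\cW\,\cV_{D/\lambda}.
\]
By \eqref{eq size}, the space $\cV_{D}$ injects into $K/\{x:v(x)>Ds\}$. Therefore
\[
\dim\cV_{D}\leq\Delta\dim\cV_{D/\lambda}.
\]
Since $\cV_{D}=k$ for $D<1$, iteration gives $\dim\cV_{M}\leq\Delta^{1+\log M/\log\lambda}$. It remains to note that $E_{S}\in\cW\,\cV_{M}$.
\end{proof}

Next we prove a Liouville-type bound for the length of a gap, with a very mild dependence on the level.

\begin{proposition}\label{prop liouville}
There is a constant $C$, depending only on $N$ and $\nu_{0}$, with the following property. If $R\in\cM(d,d\nu_{0})$ is not a rational function and has a gap $R=P+E$ of type $(s,s')$, then
\[
v(E)\leq Cs\log\log(16d).
\]
\end{proposition}

\begin{proof}
Let $m=\lceil\log d\rceil+m_{0}$ with a large constant $m_{0}$, and choose $L$ and $\Sigma$ as in \eqref{eq sigma} with $\lambda=2$. For $D\leq m$, the products of $D$ distinct series $V_{a}R$ with $a\in\Sigma$ lie in $\cM(dL,mdL\nu_{0})$, which has dimension $\exp(O(m\log m))$. The number of these products is at least $(|\Sigma|/D)^{D}\geq 2^{mD/2}$. So for some $D\ll\log m$ there is a non-zero multilinear $\Phi$ of degree at most $D$ with $\Phi[R]=0$.

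Take such a $\Phi$ of minimal degree. It is not constant. Let $b\in\Sigma$ be the least index of a variable occurring in $\Phi$. By minimality we have $\Phi_{\{b\}}[R]\neq 0$. Since $R$ is not rational, $E$ is non-zero, and $\ord E$ exceeds every integer. Now expand $\Phi[P]=\Phi[R-E]$ by \eqref{eq taylor}. The coefficients $\Phi_{S}[R]$ lie in $k((q))$, and every non-zero term with $S\neq\{b\}$ has $w(S)>b$. Hence $\Phi[P]\neq 0$ and $v(\Phi[P])=b\,v(E)$. On the other hand, $\Phi[P]\in\cR(2bDs)$. By \eqref{eq size} we get $v(E)\leq 2Ds$.
\end{proof}

We now come to the rigidity theorem. It makes no reference to modular functions.

\begin{theorem}\label{thm rigid}
Let $\Sigma,\Sigma'\subset\N$ be finite sets such that every element of $\Sigma$ is coprime to every element of $\Sigma'$. Let $\Phi$ and $\Phi'$ be non-zero multilinear polynomials in variables indexed by $\Sigma$ and $\Sigma'$, respectively. If $x\in K$ satisfies $\Phi[x]=\Phi'[x]=0$, then $x\in\cG$.
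\end{theorem}

\begin{proof}
Suppose that $x\notin\cG$.

\subsubsection*{Truncations}
Call $y\in\cG$ a truncation of $x$ if $\ord(x-y)$ exceeds every element of $\supp y$. The series $0$ is a truncation. Of any two truncations, one is an initial part of the other. Moreover, a truncation $y$ can always be prolonged by adding the leading term of $x-y$.

Let $T$ be the union of the supports of all truncations. It is non-empty, well-ordered, and has no largest element. For $\gamma\in T$ there is a truncation $x_{\gamma}$ with support $\{\gamma'\in T:\gamma'<\gamma\}$, and $\ord(x-x_{\gamma})=\gamma$. The set $T$ is not a grid. Otherwise the truncations would combine to a truncation with support $T$, which could be prolonged. We will use the two equations to show that $T$ is a grid after all.

\subsubsection*{A dominant linear term}
Call a multilinear polynomial $\Psi$ \emph{stable} if there is some $\gamma\in T$ with
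\begin{equation}\label{eq stable}
\ord\Psi[x_{\gamma}]<\ord\Psi_{S}[x_{\gamma}]+w(S)\gamma\qquad\text{for all }S\neq\emptyset.
\end{equation}
In this case, \eqref{eq taylor} shows that every $y\in K$ with $\ord(y-x_{\gamma})\geq\gamma$ satisfies
\[
\ord\Psi[y]=\ord\Psi[x_{\gamma}]<\ord\Psi_{S}[y]+w(S)\gamma\qquad\text{for all }S\neq\emptyset.
\]
In particular $\Psi[x]\neq 0$, and \eqref{eq stable} remains true for all larger $\gamma\in T$, with the same left-hand side.

Non-zero constants are stable, while $\Phi$ is not. Among the non-zero derivatives of $\Phi$ which are not stable, including $\Phi$ itself, let $\Psi$ be one of minimal degree. Then $\Psi$ is not constant, and every non-zero $\Psi_{S}$ with $S\neq\emptyset$ is stable. For these $S$, the order $\beta_{S}=\ord\Psi_{S}[x_{\gamma}]$ is independent of $\gamma$ once $\gamma\in T$ is large. We put $\beta_{S}=\infty$ if $\Psi_{S}=0$.

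If $|S|\geq 2$, $\Psi_{S}\neq 0$ and $a\in S$, then the stability of $\Psi_{\{a\}}$ gives
\[
\beta_{\{a\}}+a\gamma<\beta_{S}+w(S)\gamma
\]
for large $\gamma\in T$. The functions $\gamma\mapsto\beta_{\{a\}}+a\gamma$ with $\beta_{\{a\}}\neq\infty$ have distinct slopes, and $T$ has no largest element. So one of them is eventually strictly smaller than the others. Thus there are $b\in\Sigma$ and $\gamma_{0}\in T$ such that, with $\beta=\beta_{\{b\}}$, all $\gamma\geq\gamma_{0}$ in $T$ satisfy $\ord\Psi_{S}[x_{\gamma}]=\beta_{S}$ for $S\neq\emptyset$ and
\begin{equation}\label{eq dominant}
\beta+b\gamma<\beta_{S}+w(S)\gamma\qquad\text{for all }S\neq\emptyset,\{b\}.
\end{equation}

Let $\gamma_{0}\leq\gamma<\gamma'$ be in $T$. Since $\Psi$ is not stable, we have $\ord\Psi[x_{\gamma'}]\geq\beta+b\gamma'$. By \eqref{eq taylor} and \eqref{eq dominant}, the difference $\Psi[x_{\gamma'}]-\Psi[x_{\gamma}]$ has order exactly $\beta+b\gamma$. We conclude that
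\begin{equation}\label{eq exact}
\ord\Psi[x_{\gamma}]=\beta+b\gamma\qquad\text{for all }\gamma\geq\gamma_{0}\text{ in }T.
\end{equation}

\subsubsection*{A recursion for the exponents}
The set
\[
\Omega=\big\{\mu+w(S)\gamma_{0}-\beta-b\gamma_{0}\ :\ S\subset\Sigma,\ \mu\in\supp\Psi_{S}[x_{\gamma_{0}}]\big\}
\]
is a grid, and its elements are non-negative by \eqref{eq dominant} and \eqref{eq exact}. Hence $\Omega\subset\N_{0}n_{1}+\dots+\N_{0}n_{u}$ for finitely many positive $n_{i}\in\Z^{*}$.

Let $\gamma\geq\gamma_{0}$ be in $T$. We expand $\Psi[x_{\gamma}]$ around $x_{\gamma_{0}}$ by \eqref{eq taylor}, inside the ring $\cG$. By \eqref{eq exact}, the exponent $\beta+b\gamma$ occurs in one of the terms. This means that
\[
b(\gamma-\gamma_{0})=\omega+\sum_{a\in S}a(\gamma_{a}-\gamma_{0})
\]
for some $\omega\in\Omega$, some $S\subset\Sigma$, and some $\gamma_{a}\in T$ with $\gamma_{0}\leq\gamma_{a}<\gamma$. By induction over the well-ordered set $T$ we obtain
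\begin{equation}\label{eq cone}
\gamma-\gamma_{0}=\theta_{1}n_{1}+\dots+\theta_{u}n_{u}\qquad\text{with }\theta_{i}\in\Z[1/b],\ \theta_{i}\geq 0.
\end{equation}

\subsubsection*{Comparison of the two equations}
The same argument applies to $\Phi'$ and yields $b'\in\Sigma'$, $\gamma_{0}'\in T$ and finitely many $n_{i}'$. Let $\Lambda\subset\Z^{*}$ be the group generated by $\gamma_{0},\gamma_{0}'$ and all $n_{i},n_{i}'$. It is free of finite rank. Every $\gamma\geq\max(\gamma_{0},\gamma_{0}')$ in $T$ lies in $\Lambda[1/b]\cap\Lambda[1/b']$, which equals $\Lambda$ because $b$ and $b'$ are coprime.

Taking fractional parts of the $\theta_{i}$ in \eqref{eq cone}, we see that such a $\gamma$ lies in
\[
\gamma_{0}+\mathcal{B}+\N_{0}n_{1}+\dots+\N_{0}n_{u},\qquad\mathcal{B}=\Lambda\cap\Big\{\sum\theta_{i}n_{i}:\theta_{i}\in\Q\cap[0,1)\Big\}.
\]
The set $\mathcal{B}$ is finite, being a bounded subset of the lattice $\Lambda\subset\Lambda\otimes\R$. The remaining elements of $T$ form the support of a truncation. So $T$ is a grid, which is the desired contradiction.
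\end{proof}

Combining the three results, we can locate the first multiple of $d$ after a gap at which $F$ has a non-zero coefficient.

\begin{corollary}\label{cor clusters}
Let $F=P+E$ be a gap of type $(s,s')$. For $d\equiv 1\pmod N$ put $g(d)=d\cdot v(U_{d}E)$. Then
\[
s'\leq g(d)\leq Cs\log\log(16d),
\]
and $g(d)\leq g(d')$ if $d\mid d'$. Moreover, there is $\rho\in\N$ such that, for $Y\geq 1$, the function $g$ takes only $O(Y^{\rho})$ distinct values in $[0,Y]$. Here $\rho$ and the implied constant depend on the gap.
\end{corollary}

\begin{proof}
The lower bound and the monotonicity are clear. The upper bound follows from Proposition~\ref{prop liouville} and \eqref{eq irrational}, since $U_{d}F=U_{d}P+U_{d}E$ is a gap of type $(s/d,s'/d)$.

Let $\lambda=(s'/s)^{1/2}$, let $m$ be large, and choose $L$ and $\Sigma$ as in \eqref{eq sigma}. With $a_{0}=\min\Sigma$, the decompositions $V_{a}F=V_{a}P+V_{a}E$ for $a\in\Sigma$ are gaps of the common type $(\lambda a_{0}s,\lambda^{2}a_{0}s)$. The products of distinct $V_{a}F$ lie in $\cM(L,2^{m}L\nu_{0})$, which has dimension $\exp(O(m\log m))$. By Proposition~\ref{prop dimension}, the products of distinct $V_{a}P$ span a space of dimension $\exp(O(m^{2}\log m))$. This is less than $2^{|\Sigma|}$ for large $m$, so $\Phi[P]=0$ for some non-zero multilinear $\Phi$.

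We do this for two disjoint sets of $m$ primes among the first $2m$ primes. Theorem~\ref{thm rigid} gives $P\in\cG$, and hence $E\in\cG$. Write
\[
\supp E\subset\mathcal{B}+\N_{0}m_{1}+\dots+\N_{0}m_{\rho}
\]
with a finite set $\mathcal{B}\subset\supp E$. By Lemma~\ref{lem grid}, each $g(d)$ has the form $\st(\gamma/X)$ with $\gamma\in\supp E$. As $g(d)$ is finite, it is the sum of one of finitely many positive real numbers and an $\N_{0}$-linear combination of those $\st(m_{i}/X)$ which lie in $(0,\infty)$. There are $O(Y^{\rho})$ such sums in $[0,Y]$.
\end{proof}

\section{The proofs of the main results}\label{sec proofs}

\begin{proof}[Proof of Theorem~\ref{thm general}]
Let $\cE$ be the set of real numbers $\geq 1$ for which the assertion fails, and let $J$ be the set of $j$ such that $\cE$ meets $[2^{j},2^{j+1})$. Suppose that the upper Banach density of $J$ is larger than some $\delta>0$.

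\subsubsection*{The choice of scale}
For every $n$ there is an integer $j_{n}\geq n$ with
\[
|J\cap(j_{n}-i,j_{n}]|\geq\delta i\qquad\text{for }1\leq i\leq n.
\]
Otherwise every integer $j\geq n$ would be the right endpoint of an interval of length at most $n$ in which $J$ has density less than $\delta$. Tiling from the right, we would find at most $\delta m+2n$ elements of $J$ in any interval of length $m$, contrary to the choice of $\delta$.

In particular $j_{n}\in J$. The set $I$ of all $i\geq 0$ such that $j_{n}-i\in J$ for most $n$ satisfies $|I\cap[0,i)|\geq\delta i$ for every $i$, so it is infinite. We choose $X_{n}\in\cE\cap[2^{j_{n}},2^{j_{n}+1})$ and use the scale $X=(X_{n})$.

For $i\in I$ choose $Y_{n}\in\cE\cap[2^{j_{n}-i},2^{j_{n}-i+1})$ for most $n$. Then $y=\st(Y/X)$ lies in $[2^{-i-1},2^{-i+1}]$. There are non-zero polynomials $B_{n}$ of degree $o(Y_{n})$ such that $B_{n}F$ has no exponent in $[Y_{n},(1+\varepsilon)Y_{n}]$. Splitting $B_{n}F$ at this interval and dividing by $B_{n}$ gives a gap of $F$ of type $(y,(1+\varepsilon)y)$.

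Taking $Y=X$, we get a gap
\[
F=P+E\qquad\text{of type }(1,1+\varepsilon).
\]
We fix it, together with the function $g$ of Corollary~\ref{cor clusters}. Taking $i\in I$ large, we also get a gap
\[
F=P'+E'\qquad\text{of type }\big(1/Z,(1+\varepsilon)/Z\big)
\]
for arbitrarily large real numbers $Z$. In what follows $Z$ is large, and implied constants do not depend on $Z$ or on the second gap.

\subsubsection*{Stabilizing the first exponent}
For integers $0\leq i\leq\log Z$ let $g_{i}$ be the maximum of $g(d)$ over all $d\leq Z^{i}$ with $d\equiv 1\pmod N$. This sequence is non-decreasing. By Corollary~\ref{cor clusters} its terms are $O(\log\log Z)$, and it takes only $O((\log\log Z)^{\rho})$ values. So $g_{i}=g_{i+1}$ for some $i$. Choose $d\leq Z^{i}$ with $g(d)=g_{i}$, and call this value $\kappa$. Then
\[
1+\varepsilon\leq\kappa\ll\log\log Z,\qquad\log d\leq(\log Z)^{2}.
\]
Since $g(d)\leq g(de)\leq g_{i+1}$, we obtain
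\begin{equation}\label{eq stabilized}
v(U_{de}E)=\frac{\kappa}{de}\qquad\text{for all }e\leq Z\text{ with }e\equiv 1\pmod N.
\end{equation}

\subsubsection*{The Hecke translates}
Put
\[
\lambda=(1+\varepsilon)^{1/4},\qquad W=(\kappa Z/\lambda^{3})^{1/2},\qquad s=\frac{\kappa}{\lambda^{2}dW},\qquad M=\lceil Z^{1/3}\rceil.
\]
We have $Z^{1/2}\ll W$ and $\lambda W\leq Z$, and $d$ has $O((\log Z)^{2})$ prime factors. By the prime number theorem for arithmetic progressions, we can choose $M$ primes $e\in[W,\lambda W]$ with $e\equiv 1\pmod N$ and $e\nmid d$. For each of them we set
\[
R_{e}=(U_{e}+V_{e})U_{d}F,\qquad P_{e}=U_{de}P+V_{e}U_{d}P',\qquad E_{e}=U_{de}E+V_{e}U_{d}E',
\]
so that $R_{e}=P_{e}+E_{e}$.

The two summands of $P_{e}$ lie in $\cR(1/(de))$ and $\cR(e/(dZ))$. Since $\kappa\geq\lambda^{4}$, we have
\[
\frac{1}{de}\leq\frac{1}{dW}\leq s,\qquad\frac{e}{dZ}\leq\frac{\lambda W}{dZ}=s,
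\]
and thus $P_{e}\in\cR(s)$. Furthermore,
\[
v(V_{e}U_{d}E')\geq\frac{\lambda^{4}W}{dZ}=\frac{\lambda\kappa}{dW}>\frac{\kappa}{de}.
\]
Together with \eqref{eq stabilized} this gives
\begin{equation}\label{eq valuations}
v(E_{e})=\frac{\kappa}{de}\geq\lambda s.
\end{equation}
So the $R_{e}$ have gaps of the common type $(s,\lambda s)$.

By Lemma~\ref{lem modular}, all products $R_{S}$ lie in $\cM(d,MZd\nu_{0})$, which has dimension $\exp(O((\log Z)^{2}))$. Proposition~\ref{prop dimension} shows that the products $E_{S}$ span a space of dimension $\exp(O((\log Z)^{3}))$. However, by \eqref{eq valuations} we have
\[
v(E_{S})=\frac{\kappa}{d}\sum_{e\in S}\frac{1}{e}.
\]
The sum has denominator $\prod_{e\in S}e$ in lowest terms, so these $2^{M}$ numbers are distinct. Hence the $E_{S}$ are linearly independent, and we arrive at
\[
Z^{1/3}\leq M\ll(\log Z)^{3}.
\]
This is false for large $Z$.
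\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Let $E_{4}$ be the normalized Eisenstein series of weight $4$ and $\eta$ the Dedekind eta function. The quotient $E_{4}(3\tau)/\eta(3\tau)^{8}$ is a weakly holomorphic modular function for $\Gamma_{0}(9)$ with integer coefficients. As in \cite{Wang}, we use the congruence
\[
\frac{E_{4}(3\tau)}{\eta(3\tau)^{8}}\equiv q^{-1}\prod_{n\geq 1}(1-q^{24n})^{-1}=\sum_{n\geq 0}p(n)q^{24n-1}\pmod 2.
\]
Keeping only the exponents congruent to $24r-1$ modulo $24t$, we obtain a weakly holomorphic modular function for $\Gamma_{1}(N)$ with $N=9(24t)^{2}$. Its reduction modulo $2$ is
\[
F=\sum_{n\equiv r\ (\mathrm{mod}\ t)}p(n)q^{24n-1}.
\]

We check the hypothesis of Theorem~\ref{thm general}. Let $d$ be coprime to $N$, and choose $n_{0}\equiv r\pmod t$ with $d\mid 24n_{0}-1$. If the coefficients of $U_{d}F$ were eventually periodic with period $Q$, then $p(n)$ would have constant parity for all large $n\equiv n_{0}\pmod{tdQ}$. This contradicts the theorem of Ono and Radu \cite{Ono,Radu} that every arithmetic progression contains infinitely many $n$ with $p(n)$ even and infinitely many with $p(n)$ odd.

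We may assume that $\varepsilon\leq 1$. Suppose that $X\in[2^{j},2^{j+1})$ is large and that $p(n)$ has constant parity for the $n\equiv r\pmod t$ in $[X,(1+\varepsilon)X]$. For $n\equiv r\pmod t$, the coefficient of $q^{24n-1}$ in $(1+q^{24t})F$ is $p(n)+p(n-t)$ modulo $2$, and all other coefficients vanish. So this series has no exponent in
\[
[X',(1+\varepsilon/3)X'],\qquad X'=24(1+\varepsilon/3)X\in[2^{j+4},2^{j+6}).
\]
Thus $j+4$ or $j+5$ lies in the negligible set given by Theorem~\ref{thm general} for $\varepsilon/3$ and $h(X)=24t$. Hence the set of such $j$ is negligible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor runs}]
Let $L_{j}$ be the length of the longest run in $[2^{j},2^{j+1})$. If $j$ is large and $L_{j}\geq 3\varepsilon 2^{j}$, then this run contains all integers in $[X,(1+\varepsilon)X]$, where $X$ is its first element. By Theorem~\ref{thm main} with $t=1$, such $j$ have density zero for every $\varepsilon>0$. A diagonal argument now gives a set of density one along which $L_{j}/2^{j}\to 0$.
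\end{proof}

\begin{remark}
Applying Theorem~\ref{thm general} to the polynomials $B=1+q^{24Q}$ shows more. Given $\varepsilon>0$ and $h(X)=o(X)$, at almost all scales the parity of $p(n)$ on $[X,(1+\varepsilon)X]$ is not periodic with any period $Q\leq h(X)$.
\end{remark}

\end{document}
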